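# Incomplete compensation of the quantum fluctuation corrections in a superconductor of arbitrary purity, in a magnetic field and at finite frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first-order fluctuation correction to the resistivity of a two-dimensional superconductor is found for arbitrary impurity concentration, temperature, perpendicular field and frequency. The calculation is done in a frame that moves with the Drude drift, where the terms of order $\tau^2$ in the conductivity never appear. The Maki-Thompson and density-of-states terms leave a remainder linear in $\tau$, which dominates in ultra-clean samples. Near $T_c$ it equals $1.53\,e^2T\tau/\sqrt{\ln(T/T_c)}$, with no logarithm of $\tau$. Near $H_{c2}(0)$ the singular correction is obtained in closed form for every mean free path. At $T=0$ it always raises the resistance. In the clean limit its sign is opposite to the earlier prediction, and it is larger by a factor of order $T_c\tau$.

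---

To first order in superconducting fluctuations, the conductivity of the normal state acquires the Aslamazov-Larkin (AL), Maki-Thompson (MT) and density-of-states (DOS) corrections [1,2]. Their relative weight depends on how the mean free path $\ell=v\tau$ compares with the size of a fluctuation. In zero field this size is $\xi/\sqrt\varepsilon$, where $\xi$ is the coherence length and $\varepsilon=\ln(T/T_c)$. Near the line $H_{c2}(T)$ it is the magnetic length $(eH)^{-1/2}$. (We set $\hbar=k_B=c=1$.) When $\ell$ is the larger length, the sample is ultra-clean and the theory is non-local.

In a film near $T_c$ the AL term is $e^2/16\varepsilon$ for any $\ell$. The other two terms grow with purity. The DOS term of the local theory is proportional to $-(T\tau)^2\ln(1/\varepsilon)$ [3], and the non-local anomalous MT term was found to be proportional to $T\tau\varepsilon^{-1/2}\ln(T\tau\sqrt\varepsilon)$ [4]. Livanov, Savona and Varlamov [5] showed that the $(T\tau)^2$ terms cancel, and concluded that essentially only the AL term survives. Their approach was later applied to magnetotransport [6]. Stepanov and Skvortsov [7] treated the dc conductivity at $H=0$ for all $T$ and $\tau$. They confirmed the cancellation at order $\tau^2$, but found a remainder that grows with $\tau$.

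In a field [8,9] or at finite frequency [10], the complete results known to us are restricted to the dirty limit, or to $H=0$ with no impurities at all [11]. In particular, near $H_{c2}(0)$ Galitski and Larkin [8] obtained

$$\delta\sigma=\frac{e^2}{\pi^2}(\alpha I_\alpha+\beta I_\beta),\qquad I_\alpha=\ln\frac rh-\frac1{2r}-\psi(r),\qquad I_\beta=r\psi'(r)-\frac1{2r}-1, \tag{1}$$

where $h\propto H-H_{c2}(T)$ and $r\propto h/T$. For a dirty film they found $\alpha=-2/3$ and $\beta=8/3$. For a clean film they relied on the MT-DOS compensation, kept only the AL diagram, and found $\alpha=\beta=1$.

The aim of this paper is to obtain the whole first-order correction with $T$, $H$, $\tau$ and the frequency all arbitrary. The general result is Eq. (15), and its dc form is Eq. (22). The functions $\alpha(\tau)$ and $\beta(\tau)$ are given by Eq. (28).

We use the standard model: a parabolic 2D band with Fermi velocity $v$, density $n$ and density of states $\nu=m/2\pi$, a contact attraction, and Gaussian white-noise disorder. Spin splitting is ignored. We write

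$$\Gamma=1/\tau,\qquad \omega_c=eH/m,\qquad b=eHv^2,\qquad \rho_0=m\Gamma/ne^2 .$$

Impurities are averaged in the usual ladder approximation, which requires $T$, $\Gamma$, $\sqrt b$ and the frequency to be much smaller than $E_F$. The electron Landau levels are assumed to be unresolved, $e^{-\pi/\omega_c\tau}\ll1$. The bending of trajectories inside a Cooperon is neglected. It is of relative order $\omega_c/\max(\Gamma,\sqrt b)\le\sqrt{eH}/p_F$.

We first need the Cooperon and the fluctuation propagator. Consider two electrons moving along $\pm\mathbf n$, where $\mathbf n=(\cos\theta,\sin\theta)$, with Matsubara frequencies $\epsilon_1>0>\epsilon_2$. The Cooperon is the inverse of

$$K(x)=x+\Gamma+iv\,\mathbf n\cdot\hat{\mathbf q}-\Gamma\hat P,\qquad x=|\epsilon_1-\epsilon_2| . \tag{2}$$

Here $\hat P$ averages over $\theta$, and $\hat{\mathbf q}$ is the kinetic momentum of the pair [12]. For $\epsilon_1<0<\epsilon_2$ one replaces $\mathbf n$ by $-\mathbf n$.

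In terms of the ladder operators of the pair Landau levels $|k\rangle$,

$$v\,\mathbf n\cdot\hat{\mathbf q}=\sqrt b\,(e^{i\theta}a+e^{-i\theta}a^\dagger).$$

The states $e^{i(N-k)\theta}|k\rangle$, $k=0,1,\dots$, therefore span an invariant subspace, which we call chain $N$. We label its states by $k$ alone. On chain $N$ the operator $v\mathbf n\cdot\hat{\mathbf q}$ is $\sqrt b(a+a^\dagger)$, and $\hat P$ is the projector $\Pi_N=|N\rangle\langle N|$, with $\Pi_{-1}=0$. Multiplication by $e^{\pm i\theta}$ is the identity map from chain $N$ to chain $N\pm1$.

Let $R(x)=[x+\Gamma+i\sqrt b(a+a^\dagger)]^{-1}$. Only two kinds of its matrix elements will occur:

$$\begin{aligned}P_N&=\langle N|R|N\rangle=\int_0^\infty\! dt\,e^{-(x+\Gamma)t-bt^2/2}L_N(bt^2),\\ Q_{N,N+1}=Q_{N+1,N}&=i\langle N{+}1|R|N\rangle=\sqrt{\tfrac b{N+1}}\int_0^\infty\! dt\,t\,e^{-(x+\Gamma)t-bt^2/2}L^1_N(bt^2).\end{aligned}\tag{3}$$

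Here $L_N$ and $L_N^1$ are Laguerre polynomials. Since $\Pi_N$ has rank one, the inverse of $K$ on chain $N$ is explicit:

$$G_N=R+\Gamma\lambda_NR\,\Pi_NR,\quad \lambda_N=\frac1{1-\Gamma P_N},\quad f_N\equiv G_N|N\rangle=\lambda_NR|N\rangle,\quad C_N\equiv\langle N|f_N\rangle=\lambda_NP_N . \tag{4}$$

The fluctuation propagator at pair frequency $\Omega=\epsilon_1+\epsilon_2$ is $-1/\nu\mathcal E_N(|\Omega|)$, where

$$\mathcal E_N(y)=\ln\frac T{T_c}+4\pi T\sum_{\epsilon>0}\Big[\frac1{2\epsilon}-C_N(2\epsilon+y)\Big]. \tag{5}$$

We abbreviate such sums as $\mathcal T_y[F]=4\pi T\sum_{\epsilon>0}F(2\epsilon+y)$, so that $\mathcal E_N'(y)=-\mathcal T_y[C_N']$. All the operators above are symmetric matrices. A dot will denote the bilinear product, without complex conjugation. For example, $f_N\cdot f_N=-C_N'$.

Now apply a uniform vector potential $\mathbf A(t)=\mathbf A_\omega e^{-i\omega t}+\mathbf A_{-\omega}e^{i\omega t}$, where $t$ is imaginary time and $\omega>0$ is a bosonic Matsubara frequency. In the path integral, shift every electron coordinate by a periodic function $\mathbf X(t)$. The interaction is unchanged, while the impurity potential and the vector potential become

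$$U(\mathbf r+\mathbf X(t)),\qquad e\tilde{\mathbf A}=e\mathbf A+e\mathbf H\times\mathbf X+im\dot{\mathbf X}. \tag{6}$$

The action also acquires a term proportional to the particle number, which fluctuations do not affect. The transformation is exact order by order in $\mathbf X$, so $\mathbf X$ may be complex.

Moving frames of this kind are familiar in magnetotransport [13]. We choose the one that follows the damped Drude motion:

$$e\mathbf A_\omega=-\mathsf M\mathbf X_\omega,\qquad e\mathbf A_{-\omega}=\mathsf M^{T}\mathbf X_{-\omega},\qquad \mathsf M=m(\omega+\Gamma)+e\mathbf H\times . \tag{7}$$

The matrix $\mathsf M/ne^2$ is the Drude resistivity tensor. With this choice $e\tilde{\mathbf A}_{\pm\omega}=\mp m\Gamma\mathbf X_{\pm\omega}$. The perturbation now consists of $\tilde{\mathbf A}$ and of the motion of the impurities, and *both are proportional to $\Gamma$*.

Scattering from $\mathbf n'$ to $\mathbf n$ on a moving impurity carries the factor $e^{Z_{\mathbf n'}-Z_{\mathbf n}}$, where $Z_{\mathbf n}=-ip_F\mathbf n\cdot\mathbf X(t)$. By isotropy the two circular polarizations do not mix. For one of them,

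$$Z_{\mathbf n}=-ue^{i\theta}S+\bar ue^{-i\theta}S^{-1},\qquad u\bar u=\tfrac12p_F^2\,\mathbf X_\omega\cdot\mathbf X_{-\omega},$$

where $S$ raises a fermion frequency by $\omega$. We need only the terms of order $u$, $\bar u$ and $u\bar u$.

Write the averaged Green function as $(i\hat h_{\mathbf n}-\xi_p)^{-1}$, with $\xi_p$ the band energy. The self-consistent Born equation reads

$$\hat h_{\mathbf n}=\epsilon+\Gamma\big(ue^{i\theta}S+\bar ue^{-i\theta}S^{-1}\big)+\frac\Gamma2\big\langle e^{Z_{\mathbf n'}-Z_{\mathbf n}}(\operatorname{sgn}\hat h_{\mathbf n'})\,e^{Z_{\mathbf n}-Z_{\mathbf n'}}\big\rangle_{\mathbf n'} . \tag{8}$$

Try $\operatorname{sgn}\hat h=\Lambda\equiv\operatorname{sgn}\epsilon$. The first-order part of the last term is $-\frac\Gamma2[Z_{\mathbf n},\Lambda]$. It connects only frequencies of opposite sign, and for these it cancels the second term of (8). The second-order part is $\frac\Gamma4\langle[Z_{\mathbf n}-Z_{\mathbf n'},[Z_{\mathbf n}-Z_{\mathbf n'},\Lambda]]\rangle_{\mathbf n'}$. Hence

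$$\hat h_{\mathbf n}=\epsilon+\tfrac12\Gamma\Lambda+\Gamma\big(ue^{i\theta}S+\bar ue^{-i\theta}S^{-1}\big)_{\text{same sign}}-2\Gamma u\bar u\,\chi\Lambda , \tag{9}$$

where $\chi=1$ for $|\epsilon|<\omega$ and $\chi=0$ otherwise. This operator commutes with $\Lambda$, so the trial solution is self-consistent. The normal electrons thus stay in equilibrium in this frame, and only the Cooperon is perturbed.

For $\epsilon_1>0>\epsilon_2$, integration over $\xi_p$ replaces (2) by

$$\hat h_{\mathbf n}\otimes1-1\otimes\hat h_{-\mathbf n}+iv\,\mathbf n\cdot\hat{\mathbf q}-\Gamma e^{-Z}\hat Pe^{Z},\qquad Z=Z_{\mathbf n}\otimes1-1\otimes Z_{\mathbf n}.$$

States with $\epsilon_1\epsilon_2>0$ drop out. The first-order term takes chain $N$ to chain $M=N\pm1$. With $d=\Pi_N-\Pi_M$ it equals

$$\delta_1K=\begin{cases}\Gamma u\,[(1-d)S_1+(1+d)S_2],&M=N+1,\\ \Gamma\bar u\,[(1+d)S_1^{-1}+(1-d)S_2^{-1}],&M=N-1.\end{cases} \tag{10}$$

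In both cases the vertex is $1-d$ when $x$ increases by $\omega$, and $1+d$ when $x$ decreases. The second-order term is

$$\delta_2K=\Gamma u\bar u\big[-2(\chi_1+\chi_2)+(2-S_1S_2^{-1}-S_2S_1^{-1})(2\Pi_N-\Pi_{N+1}-\Pi_{N-1})\big]. \tag{11}$$

The last factor has the angular kernel $2-2\cos(\theta-\theta')$, which is the transport weight of a collision. The sector $\epsilon_1<0<\epsilon_2$ contributes equally. Only the terms $S_1S_2^{-1}$ and $S_2S_1^{-1}$ connect the two sectors.

The fluctuation free energy is $T\operatorname{Tr}\ln\mathcal E$, with $eH/\pi$ states per unit area in each level. Its expansion in the source generates all the first-order diagrams [11]. We begin with those that contain one propagator, namely the MT and DOS terms. They come from the second-order shift

$$\delta\mathcal E_N=-2\pi T\sum f_N\cdot(-\delta_2K+\delta_1K\,K^{-1}\delta_1K)f_N\equiv-\Gamma u\bar u\,(\mathcal A_N+\Phi_N+\Gamma\mathcal D_N),$$

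where the sum runs over the fermion frequencies at fixed $\Omega$.

From now on $\sum_M$ runs over $M=N\pm1$, and $Q_{0,-1}=0$. The matrix elements of the last factor in (11) are

$$F_N^\pm(x_1,x_2)=\lambda_N(x_1)\lambda_N(x_2)\Big[2P_N(x_1)P_N(x_2)\pm\sum_MQ_{NM}(x_1)Q_{NM}(x_2)\Big]. \tag{12}$$

The upper sign applies within a sector. The lower sign applies between the two sectors, because $\mathbf n\to-\mathbf n$ reverses the sign of $Q$.

Put $y=|\Omega|$, $z=|\Omega+\omega|$ and $f^\pm=(1\pm d)f_N$. Under the sum over $\Omega$, the symmetry $\Omega\to-\Omega$ lets us replace $|\Omega-\omega|$ by $z$. We obtain

$$\begin{aligned}\mathcal A_N&=4[\mathcal E_N'(y)-\mathcal E_N'(z+\omega)]+2\mathcal T_y\big[F^+_N(x,x+2\omega)-F^+_N(x,x)\big],\\ \Phi_N&=4\pi T\!\!\sum_{0<\epsilon<\omega-y}\!\!F_N^-(2\epsilon+y,\,2\omega-2\epsilon-y),\\ \mathcal D_N&=\sum_M\Big\{\mathcal T_y\big[f^-(x)\cdot G_M(x+\omega)\big(f^-(x)+2f^+(x+2\omega)\big)\big]\\&\qquad\qquad+\mathcal T_z\big[f^+(x+\omega)\cdot G_M(x)f^+(x+\omega)\big]\Big\}.\end{aligned}\tag{13}$$

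The first bracket of $\mathcal A_N$ comes from $\chi_1+\chi_2$. The second comes from the rest of (11) within one sector. The term $\Phi_N$ collects the transitions between sectors and is the anomalous MT part.

The three terms of $\mathcal D_N$ describe the paths on which $x$ goes up and back, moves twice in the same direction, or goes down and back. On the last path the smallest $x$ belongs to the intermediate state, which is why $z$ appears there.

The AL term is the square of the first-order element of $\mathcal E$ between $(N,\Omega)$ and $(N+1,\Omega+\omega)$. By (10) this element is $-i\Gamma u\mathcal B_N$, and the reverse element is $-i\Gamma\bar u\mathcal B_N$. With $M=N+1$,

$$\mathcal B_N=i\,\mathcal T_y[f_M(x+\omega)\cdot f^-(x)]+i\,\mathcal T_z[f_M(x)\cdot f^+(x+\omega)] . \tag{14}$$

The change of the free energy density equals $\omega\,\mathbf A_{-\omega}\cdot\delta\hat\sigma\,\mathbf A_\omega$. From (7), $\mathbf X_\omega\cdot\mathbf X_{-\omega}=-e^2\mathbf A_{-\omega}\cdot\mathsf M^{-2}\mathbf A_\omega$. Using $p_F^2=2\pi n$, we find $\delta\hat\sigma=-(ne^2\mathsf M^{-1})^2\,\delta\rho$, where

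$$\boxed{\;\frac{\delta\rho(\omega)}{\rho_0}=-\frac{\omega_c}\omega\,T\sum_\Omega\sum_{N=0}^\infty\left[\frac{\mathcal A_N+\Phi_N+\Gamma\mathcal D_N}{\mathcal E_N(y)}-\frac{\Gamma\,\mathcal B_N^2}{\mathcal E_N(y)\,\mathcal E_{N+1}(z)}\right]\;} \tag{15}$$

For the other polarization the one-propagator terms are unchanged. The AL term returns to the same form after $\Omega\to-\Omega-\omega$. Thus $\delta\rho$ is a correction to $\rho_{xx}$ alone.

All the products in (13) and (14) reduce to the integrals (3), because $R(x_1)R(x_2)=[R(x_1)-R(x_2)]/(x_2-x_1)$. The sum over $N$ is taken first. As at $H=0$ [7], the high-energy region gives a cutoff-dependent term that does not depend on $T$ or $H$. We include it in the normal-state resistivity.

To pass to a real frequency $\omega_r$, note that every term except $\Phi_N$ is a sum of products $a(y)c(z)$ of functions analytic in the right half-plane. For such a product the usual contour formula gives

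$$T\sum_\Omega a(y)c(z)=\int\frac{dE}{4\pi i}\coth\frac E{2T}\Big\{[a(-iE)-a(iE)]\,c(\omega-iE)+a(\omega-iE)\,[c(-iE)-c(iE)]\Big\}. \tag{16}$$

Here one may set $\omega=-i\omega_r$.

The finite sum $\Phi_N$ is the difference of two half-infinite sums. This gives

$$\Phi_N(y)=-2i\int dE\,\tanh\frac E{2T}\,F_N^-(y-2iE,\,2\omega-y+2iE).$$

This function is analytic for $0\le\operatorname{Re}y\le\omega$ and vanishes at $y=\omega$. The sum over $|\Omega|<\omega$ is therefore an integral along the two edges of that strip. After continuation,

$$\begin{aligned}T\sum_\Omega\frac{\Phi_N}{\mathcal E_N}={}&\mathrm{P}\!\int\frac{dE}{2\pi}\,\frac{\coth\frac E{2T}-\coth\frac{E-\omega_r}{2T}}{\mathcal E_N(-iE)}\\&\times\int d\eta\,\tanh\frac{E-\eta}{4T}\,F_N^-(-i\eta,\,i\eta-2i\omega_r).\end{aligned} \tag{17}$$

Equations (15)–(17) solve the problem at any frequency.

The dc limit simplifies considerably. For given $N$ and $M=N\pm1$, write

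$$\kappa=(M-N)\sqrt{\frac{\max(N,M)}b},\quad Q=Q_{NM},\quad J=\lambda_NQ,\quad \tilde J=\lambda_MQ,\quad \delta=C_N-C_M .$$

Also write $F_N=F_N^+(x,x)$, $f=f_N$, and $g=d\,f=C_N|N\rangle+iJ|M\rangle$, so that $f^\pm=f\pm g$. The matrix elements of the commutator $[a,R]=i\sqrt b\,R'$ give

$$Q'=\kappa(P_M-P_N),\qquad P_N'=-\sum_M\kappa Q . \tag{18}$$

From (4), together with $R^2=-R'$ and $R^3=R''/2$,

$$\begin{aligned}if_M\cdot f&=-\lambda_N\lambda_MQ', & f\cdot G_Mf&=\lambda_N^2\big(\tfrac12P_N''-\Gamma\lambda_MQ'^2\big),\\ if_M\cdot g&=C_N\tilde J-C_MJ, & f\cdot G_M|N\rangle&=\lambda_N\big(\Gamma\tilde JQ'-P_N'\big),\end{aligned}$$

$$g\cdot G_Mg=C_N^2(P_N-\Gamma Q\tilde J)+2C_NJ\tilde J-J^2C_M .$$

Now use (18) and $\delta=\lambda_N\lambda_M(P_N-P_M)=(\lambda_N-\lambda_M)/\Gamma$. The products become

$$\begin{aligned}&if_M\cdot f=\kappa\delta,\qquad if_M\cdot g=Q\delta,\qquad \sum_Mf\cdot G_Mf=\sum_M\kappa^2\delta,\\ &\sum_Mf\cdot G_M|N\rangle=\sum_M\kappa(J+\tilde J),\qquad \sum_Mf\cdot G_Mg=\sum_M\kappa(2C_NJ+Q\delta),\\ &\sum_Mg\cdot G_Mg=P_NF_N+\sum_MQ^2\delta .\end{aligned}\tag{19}$$

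At $\omega=0$ these relations give $\mathcal D_N=4\sum_M\kappa^2(\mathcal E_M-\mathcal E_N)$ and $\mathcal B_N=2\kappa(\mathcal E_{N+1}-\mathcal E_N)$, while $\mathcal A_N=\Phi_N=0$. The terms of the sum in (15) that belong to each pair $(N,N+1)$ then cancel. There is no static response, as gauge invariance requires.

Terms linear in $\omega$ have three sources: the explicit $\omega$ in (13) and (14), the difference between $y$ and $z$, and $\Phi_N$. We take them in this order.

Let $Y=if_M\cdot g'=\tilde JC_N'-C_MJ'$. Differentiation at fixed $y=z$ gives

$$\begin{aligned}\partial_\omega\mathcal A_N&=\mathcal T_y[(4C_N'+2F_N)'],\qquad \partial_\omega\mathcal B=\mathcal T_y\big[((\kappa-Q)\delta)'+2Y\big],\\ \partial_\omega\mathcal D_N&=\sum_M\mathcal T_y\big[(3f\cdot G_Mf-2f\cdot G_Mg-g\cdot G_Mg)'+8f\cdot G_Mg'\big].\end{aligned}\tag{20}$$

The expression for $\partial_\omega\mathcal B$ is symmetric under $N\leftrightarrow M$, because this exchange reverses $\kappa$ and $\delta$ and sends $Y$ to $Y-(Q\delta)'$.

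By (19), $\sum_Mf\cdot G_Mg'=\sum_M\kappa[(C_NJ)'+Y]$. Eliminating $Y$ shows that $\partial_\omega\mathcal D_N$ equals $4\sum_M\kappa\,\partial_\omega\mathcal B$ plus $\mathcal T_y$ of a total derivative. For each pair $(N,N+1)$ the first part contributes $4\Gamma\kappa\,\partial_\omega\mathcal B\,(\mathcal E_N^{-1}-\mathcal E_{N+1}^{-1})$. This cancels the derivative of the AL term exactly.

What remains is $\mathcal T_y[U_N']/\mathcal E_N(y)$. Similarly, the $z$-dependent part of $\mathcal A_N+\Gamma\mathcal D_N$ at $\omega=0$ has the form $\mathcal T_z[V_N]$. Using (19) and $\sum_M\kappa C_NJ=-P_NC_N'$, we get

$$\begin{aligned}U_N&=4\lambda_NP_N'+(2-\Gamma P_N)F_N-\Gamma\sum_M(\kappa-Q)^2\delta,\\ V_N&=4\lambda_NP_N'+\Gamma P_NF_N+\Gamma\sum_M(\kappa+Q)^2\delta .\end{aligned}\tag{21}$$

The AL vertex at $\omega=0$ is $B_-(y)+B_+(z)$, where $B_\pm(y)=\mathcal T_y[(\kappa\pm Q)\delta]$ and $M=N+1$.

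An integration by parts shows that the term of (16) linear in $\omega$ is

$$-\omega\int dE\,w(E)\,\operatorname{Im}a(-iE)\,\operatorname{Im}c(-iE),\qquad w(E)=\frac1{4\pi T\sinh^2(E/2T)} .$$

Adding the linear term of (17), we arrive at the dc correction:

$$\boxed{\;\frac{\delta\rho}{\rho_0}=-\omega_c\sum_{N=0}^\infty\left\{T\sum_\Omega\frac{\mathcal T_{|\Omega|}[U_N']}{\mathcal E_N(|\Omega|)}+\int dE\,w\Big[\big(\Theta_N-\operatorname{Im}\mathcal T_{-iE}[V_N]\big)\operatorname{Im}\frac1{\mathcal E_N}+\Gamma\mathcal I_N\Big]\right\}\;} \tag{22}$$

Here

$$\begin{aligned}\Theta_N(E)&=\int d\eta\,\tanh\frac{E-\eta}{4T}\,W_N(\eta),\qquad W_N(\eta)=F_N^-(-i\eta,i\eta),\\ \mathcal I_N&=\operatorname{Im}\frac{B_-^2}{\mathcal E_N}\operatorname{Im}\frac1{\mathcal E_{N+1}}+2\operatorname{Im}\frac{B_-}{\mathcal E_N}\operatorname{Im}\frac{B_+}{\mathcal E_{N+1}}+\operatorname{Im}\frac1{\mathcal E_N}\operatorname{Im}\frac{B_+^2}{\mathcal E_{N+1}} .\end{aligned}\tag{23}$$

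Under the $E$ integral, $\mathcal E$ and $B_\pm$ are taken at $y=-iE$. Below we quote $\delta\sigma\equiv-\delta\rho/\rho_0^2$, which is the correction to $\sigma_{xx}$ when $\omega_c\tau$ and $\omega_r\tau$ are small.

Consider first the ultra-clean limit. For $H>0$ the integrals (3) are entire functions of $x+\Gamma$, so every term of (15) and (22) has a finite limit as $\Gamma\to0$. Hence $\delta\sigma$ contains no $\tau^2$ term at any temperature, field or frequency. It does contain a term linear in $\tau$, which comes from $\mathcal A_N+\Phi_N$. The AL term carries one more power of $\Gamma$.

Close to $T_c$, with $\sqrt b\ll T$ and $\omega_r\ll T$, the term $\Phi_N$ dominates the linear part. The reason is that $\mathcal A_N$ involves Cooperons only at $x\gtrsim T$, whereas in (17) the typical $|\eta|$ is of order $vq\ll T$, with $q$ the pair momentum. We expand the hyperbolic functions in (17) and use the symmetry $\eta\to2\omega_r-\eta$, together with $\mathrm P\!\int dE/[E\,\mathcal E_N(-iE)]=i\pi/\mathcal E_N(0)$. This gives

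$$\delta\sigma=\frac{e^2b\tau}{8\pi}\sum_N\frac{\int d\eta\,F_N^-(-i\eta,\,i\eta-2i\omega_r)}{\varepsilon+2eH\xi^2(2N+1)},\qquad \xi^2=\frac{7\zeta(3)v^2}{32\pi^2T^2}. \tag{24}$$

Parseval's formula turns the $\eta$ integral into a time integral of the squared integrands of (3).

For $H\to0$ at fixed $v^2q^2=4bN$, those integrands become the Bessel functions $\mathsf J_0(vqt)$ and $\mathsf J_1(vqt)$. By the addition theorem, the $\eta$ integral is then

$$4\pi\int_0^\infty\! dt\,e^{2i\omega_rt}(\mathsf J_0^2-\mathsf J_1^2)=16\int_0^\infty\! dt\,e^{2i\omega_rt}\int_0^{\pi/2}\!d\varphi\,\sin^2\!\varphi\;\mathsf J_0(2vqt\sin\varphi),$$

where $2\varphi$ is the scattering angle. Integration over $q$ gives the Macdonald function $\mathsf K_0(2vt\sqrt\varepsilon\sin\varphi/\xi)$, whose cosine transform is elementary. The result is

$$\begin{aligned}\operatorname{Re}\delta\sigma(\omega_r)&=\frac{e^2\ell}{4\xi\sqrt\varepsilon}\int_0^{\pi/2}\frac{\sin^2\varphi\,d\varphi}{\sqrt{\sin^2\varphi+\omega_r^2\xi^2/v^2\varepsilon}},\\ \delta\sigma(0)&=\frac{\sqrt2\,\pi}{\sqrt{7\zeta(3)}}\,\frac{e^2T\tau}{\sqrt\varepsilon}\approx1.53\,\frac{e^2T\tau}{\sqrt\varepsilon}.\end{aligned} \tag{25}$$

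This is the leading term for $T\tau\sqrt\varepsilon\gg1$. The AL term and the diffusive MT logarithm from $q\ell<1$, which needs the usual dephasing cutoff, lack the factor $\tau$. The frequency scale in (25) is $T\sqrt\varepsilon$, much larger than the pair relaxation rate $T\varepsilon$.

Without the transport weight $\sin^2\varphi$, the dc integral would diverge logarithmically at small angles. That would produce a factor $\ln(T\tau\sqrt\varepsilon)$ like the one in Ref. [4]. The factor is absent from the total correction because forward scattering does not relax the current.

In a field with $\sqrt b\,\tau\gg1$, Eq. (24) gives the dc magnetoconductivity

$$\begin{aligned}\delta\sigma&=\frac{\sqrt\pi}8\,e^2\ell\sqrt{eH}\sum_N\frac{s_N}{\varepsilon+2eH\xi^2(2N+1)},\\ s_N&=\int_0^\infty\frac{e^{-t}\,dt}{\sqrt{\pi t}}\Big[2L_N(t)^2-\frac{tL_N^1(t)^2}{N+1}-\frac{tL_{N-1}^1(t)^2}N\Big].\end{aligned}\tag{26}$$

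The last term is absent for $N=0$. The first two coefficients are $s_0=3/2$ and $s_1=9/16$.

We now return to arbitrary $\tau$ and approach the line $H_{c2}(T)$, on which $h\equiv\mathcal E_0(0)$ vanishes. Only $N=0$ is singular. For it, $M=1$ and $\kappa=b^{-1/2}$.

At fixed $T$, the Matsubara sum in (22) is dominated by $\Omega=0$. For any regular function $a$,

$$\int dE\,w\operatorname{Im}a\operatorname{Im}\mathcal E_0^{-1}\to-Ta'(0)/h .$$

On the transition line $B_-(0)+B_+(0)=2\kappa\mathcal E_1(0)$. The term $\mathcal I_0$ therefore contributes $T/h$ times

$$-\Gamma\,\partial_z\frac{[B_-(0)+B_+(z)]^2}{\mathcal E_1(z)}\bigg|_{z=0}=-4\Gamma\,\mathcal T_0[(\kappa^2C_0+\kappa Q\delta)'] .$$

From (21), $U_0+V_0=2F_0-8\kappa J+4\Gamma\kappa Q\delta$. The terms with $\delta$ cancel, and we obtain

$$\delta\sigma=\frac{e^2b\tau}{2\pi}\,\frac{T\,\Xi}h,\qquad \Xi=\mathcal T_0\Big[\Big(2F_0-\frac{8J}{\sqrt b}-\frac{4\Gamma C_0}b\Big)'\Big]+\int\frac{W_0(\eta)\,d\eta}{4T\cosh^2(\eta/4T)} . \tag{27}$$

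This holds along the whole line $H_{c2}(T)$ at any purity. Near $T_c$, the term with $\Gamma C_0$ gives the familiar AL singularity $e^2/4h$. In an ultra-clean film the $N=0$ term of (26) exceeds it by the factor $\frac34\ell\sqrt{\pi eH}$.

For $T\ll T_c$ one has $\mathcal T_y[F]\to\int_y^\infty F\,dx$, and $\mathcal E_0(y)\simeq h+C_0(0)y$. Put $r=h/2\pi TC_0(0)$. Up to non-singular terms,

$$T\sum_\Omega\frac1{\mathcal E_0}=\frac{I_\alpha}{\pi C_0(0)},\qquad \int dE\,wE\operatorname{Im}\frac1{\mathcal E_0}=\frac{I_\beta}{\pi C_0(0)} .$$

Both expressions tend to $T/h$ for $r\ll1$. The singular part of (22) thus has the form (1) at any purity, with

$$\alpha=-\frac{b\tau\,U_0(0)}{2C_0(0)},\qquad \alpha+\beta=\frac{b\tau\,\Xi|_{T=0}}{2C_0(0)} .$$

To evaluate these, measure energies in units of $\sqrt b$ and let $\gamma=\Gamma/\sqrt b=1/(\ell\sqrt{eH_{c2}(0)})$. At $x=0$ the integrals (3) give

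$$P\equiv P_0=\sqrt{\pi/2}\;e^{\gamma^2/2}\operatorname{erfc}(\gamma/\sqrt2),\qquad Q=-P_0'=1-\gamma P,\qquad P_1=\gamma Q .$$

It follows that $\lambda_0=1/Q$, $\lambda_1=1/(1-\gamma^2Q)$, $J=1$ and $C_0=P/Q\equiv c$. Then $F_0=2c^2+1$ and $W_0(0)=2c^2-1$, so that

$$\Xi|_{T=0}=2W_0(0)-2F_0+8+4\gamma c=4/Q .$$

Substituting into (21), with $\gamma\delta=\lambda_0-\lambda_1$, we obtain

$$\boxed{\;\alpha=\frac1{2\gamma c}\left[3-Q-2(1+Q)c^2+(1-Q)^2\Big(\frac1Q-\frac1{1-\gamma^2Q}\Big)\right],\qquad \beta=\frac2{\gamma P}-\alpha\;} \tag{28}$$

In the dirty limit $\gamma\gg1$ one has $Q\simeq\gamma^{-2}-3\gamma^{-4}$ and $c\simeq\gamma$. The bracket tends to $-2\gamma^2+\frac23\gamma^2$. Hence $\alpha=-2/3$ and $\beta=8/3$, exactly the values obtained in Ref. [8] from ten diagrams.

In the clean limit $Q\to1$ and $c\to\sqrt{\pi/2}$. Equation (5) gives $b=2\pi^2e^{-\gamma_E}T_c^2$ at $H_{c2}(0)$, where $\gamma_E$ is Euler's constant. Therefore

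$$\alpha=-(\pi-1)\sqrt{\frac2\pi}\,\frac1\gamma\approx-5.7\,T_c\tau,\qquad \beta=(\pi+1)\sqrt{\frac2\pi}\,\frac1\gamma\approx11.0\,T_c\tau . \tag{29}$$

In fact $\alpha<0$ for every $\gamma$. To see this, let $\mu_j=\int_0^\infty t^je^{-\gamma t-t^2/2}dt$, so that $P=\mu_0$, $Q=\mu_1$ and $P-\gamma Q=\mu_2>0$. Then $c>\gamma$ and $0<\gamma^2Q<\gamma P<1$. Also

$$Q=\frac1{1+\gamma c}>\frac1{1+c^2}.$$

The ratio $1/c=\mu_1/\mu_0$ is a mean value of $t$ and decreases with $\gamma$, so $c^2\ge\pi/2$. The last term in the bracket of (28) is at most $(1-Q)^2\gamma c$, which is less than $(1-Q)c^2$. The bracket is therefore less than

$$3-c^2(1+3Q)<3-\frac\pi2-\frac{3\pi}{2+\pi}<0 .$$

So at any purity the logarithmic correction at $T=0$ raises the resistance. The thermal correction at $r\ll1$ lowers it, since $\alpha+\beta>0$.

We close by comparing these results with earlier work. The compensation found in Ref. [5] holds at order $\tau^2$ for all $T$, $H$ and frequencies. Its origin is Galilean invariance: in the moving frame the field acts only through terms proportional to $\Gamma$. The compensation does not extend to order $\tau$, as Eqs. (25), (26) and (29) show. For this reason the clean-limit values $\alpha=\beta=1$ of Ref. [8] must be replaced by (29).

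The quantity with a regular clean limit is $\delta\rho/\rho_0$. For circular polarizations, the correction to the conductivity is

$$-\frac{\delta\rho(\omega_r)}{\rho_0^2\,[1-i(\omega_r\pm\omega_c)\tau]^2}.$$

The double Drude pole, known for the AL term [8,14], thus belongs to the whole correction. Away from the resonance the correction falls as $1/\tau$, in agreement with Kohn's theorem [15].

At $H\to0$, Eq. (22) can be compared term by term with Eqs. (26) and (27) of Ref. [7]. In units $\Gamma=1$, their functions $f_1,f_2,f_3,g_1,g_2,\gamma$ are our $P,-P',P''/2,Q,-Q',\lambda$. The sums over $M$ become

$$\sum_M\kappa^2\delta\to\lambda^2(P''-2\lambda Q'^2),\qquad \sum_M\kappa Q\delta\to-2\lambda^2QQ',\qquad \sum_MQ^2\delta\to0 .$$

Their two-propagator term equals our term $\mathcal I_N$. The integrands of their blocks $\Sigma^R$ and $\Sigma^Z/2$ correspond to our $-U/2$ and $\operatorname{Re}V/2-W$. They agree with ours, except that ours contain in addition, respectively,

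$$3\lambda^2Q'^2-2\lambda QQ'-(1+\lambda^2)Q^2\quad\text{and}\quad \operatorname{Re}\big[(\lambda^2-1)Q^2-2\lambda QQ'-\lambda^2Q'^2\big]+2|\lambda Q|^2 .$$

These terms have the structure of diagrams in which a single impurity line separates the two current vertices. They are negligible in the diffusive regime, but they enter at leading order in the ballistic one. The single line is the first rung of the ladder in $G_M$. Without it the third identity in (19) fails, and the static response does not vanish. The terms without derivatives also supply the cosine in the transport weight, which removes the logarithm from (25).

All these results are of first order in the fluctuations and apply outside the critical region. The Hall resistivity is unchanged only to the accuracy stated at the outset. Its correction requires the bending of trajectories inside the Cooperon, or particle-hole asymmetry. For a non-parabolic band the transformation (6) is no longer exact, and the cancellation of the $\tau^2$ terms has to be examined separately.

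**References**

[1] L. G. Aslamazov and A. I. Larkin, Phys. Lett. A **26**, 238 (1968).

[2] K. Maki, Prog. Theor. Phys. **39**, 897 (1968); R. S. Thompson, Phys. Rev. B **1**, 327 (1970); A. I. Larkin and A. A. Varlamov, *Theory of Fluctuations in Superconductors* (Oxford University Press, 2005).

[3] L. B. Ioffe, A. I. Larkin, A. A. Varlamov and L. Yu, Phys. Rev. B **47**, 8936 (1993); V. V. Dorin *et al.*, Phys. Rev. B **48**, 12951 (1993).

[4] J. B. Bieri and K. Maki, Phys. Rev. B **42**, 4854 (1990); M. Randeria and A. A. Varlamov, Phys. Rev. B **50**, 10401 (1994).

[5] D. V. Livanov, G. Savona and A. A. Varlamov, Phys. Rev. B **62**, 8675 (2000), cond-mat/0001433. That paper also mentions work by J. Axnäs toward a non-local theory of the magnetoconductivity, with which we have not been able to compare.

[6] *Fluctuation-induced electric and thermal magnetotransport of superconductors in the quasiballistic regime*, cond-mat/0207252.

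[7] N. A. Stepanov and M. A. Skvortsov, Phys. Rev. B **97**, 144517 (2018). Equation numbers refer to arXiv:1711.07997.

[8] V. M. Galitski and A. I. Larkin, Phys. Rev. B **63**, 174506 (2001), cond-mat/0011148.

[9] A. Glatz, A. A. Varlamov and V. M. Vinokur, Phys. Rev. B **84**, 104510 (2011); K. S. Tikhonov, G. Schwiete and A. M. Finkel'stein, Phys. Rev. B **85**, 174527 (2012); B. Tarasinski and G. Schwiete, Phys. Rev. B **88**, 014518 (2013).

[10] A. Petković and V. M. Vinokur, arXiv:1301.7298; I. S. Burmistrov, arXiv:2004.14596.

[11] L. Reggiani, R. Vaglio and A. A. Varlamov, Phys. Rev. B **44**, 9541 (1991). For the derivation of the diagrams from the Gaussian free energy, see R. Boyack, Phys. Rev. B **98**, 184504 (2018), and S. D. Lundemo and A. Sudbø, arXiv:2601.04308.

[12] E. Helfand and N. R. Werthamer, Phys. Rev. **147**, 288 (1966).

[13] X. L. Lei and C. S. Ting, Phys. Rev. B **32**, 1112 (1985); M. G. Vavilov and I. L. Aleiner, Phys. Rev. B **69**, 035303 (2004).

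[14] A. G. Aronov, S. Hikami and A. I. Larkin, Phys. Rev. B **51**, 3880 (1995).

[15] W. Kohn, Phys. Rev. **123**, 1242 (1961).
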